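\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,url,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ray}{Ray}
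\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{The classification of finitely generated medial quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify finitely generated medial quandles, and with them the finitely generated affine and quasi-affine quandles, by their finite quotients and one arithmetic invariant. Once the orbits have been matched, the quandles with given finite quotients are in bijection with a finite abelian group, a computable quotient of a product of ray class groups. Hence the finite quotients determine the quandle up to finitely many possibilities, and the isomorphism problem for medial quandles is decidable. The results apply to Joyce's abelian quandles of links and to Alexander modules of knots.
\end{abstract}

\maketitle

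\section{Introduction}

Affine (Alexander) quandles are the quandles that come from modules over $\Lambda=\Z[t,t^{-1}]$. They are medial, and so are the \emph{quasi-affine} quandles, those which embed into them. Jedli\v cka, Pilitowska, Stanovsk\'y and Zamojska-Dzienio showed how medial and quasi-affine quandles are built from abelian groups, and used this to count the small ones \cite{JPSZ1,JPSZ2}. Their isomorphism theorems, like those of Nelson \cite{Nel} and Hou \cite{Hou} for affine quandles, replace an isomorphism of quandles by module isomorphisms subject to side conditions. For finite quandles this leaves a finite search. For infinite quandles, such as most of those attached to links, it gives neither a complete set of invariants nor an algorithm.

When are two finitely generated medial quandles isomorphic? How much do their finite quotients remember? We answer both questions. The finite quotients record precisely the local structure of the displacement group, viewed as a module with certain marks (Theorem \ref{thm:local}). What they forget is precisely one element of a finite abelian \emph{class group} (Theorem \ref{thm:class}). Both parts of the classification are effective, so the isomorphism problem is decidable (Theorem \ref{thm:decide}). The class group is needed even for very simple quandles: there are two non-isomorphic quasi-affine quandles with two orbits, the same displacement module $\Z[1/11]$, and the same finite quotients (Example \ref{ex:11}).

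Another source of interest is knot theory. The largest medial quotient of the fundamental quandle of a link is Joyce's \emph{abelian quandle} \cite{Joy}; see also \cite{Tra}. For a knot, it carries the same information as the Alexander module. Our results say how to compare these invariants, and how much of them is seen by counting colorings (Corollary \ref{cor:links}).

Several special cases are classical. The correspondence between integer matrices and ideal classes is due to Latimer and MacDuffee \cite{LM}, and Fox and Smythe \cite{FS} used ideal classes to distinguish Alexander modules. The algorithms for conjugacy \cite{Gru} and for shift equivalence \cite{KR} of integer matrices decide isomorphism of the modules presented by matrices $tI-A$ with $A$ integral. Determination by finite quotients was recently studied by Wykowski \cite{Wyk} for modules and by Darn\'e \cite{Dar} for quandles. Our finiteness statement is an analogue of the theorem of Grunewald, Pickel and Segal on polycyclic groups \cite{GPS}, which fails for finitely generated metabelian groups \cite{Pic}.

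The method comes from the genus theory of lattices over orders \cite{Jac}, extended to other modules by Guralnick \cite{Gur1}. One embeds one object into the other, takes determinants, and approximates in a special linear group. Related determinant arguments for torsion-free modules in dimension two appear in \cite{Cha,Wie}. In our setting, a module may have a torsion-free part, non-semisimple torsion in characteristic zero and torsion in positive characteristic, all glued together. Moreover, the orbits impose conditions along the whole divisor $t=1$. We handle all of this by one lifting lemma.

Section \ref{sec:terminology} fixes the terminology and states the main theorems. Section \ref{sec:lifting} contains the lifting lemma, and Section \ref{sec:marked} translates quandles into marked modules. The classification is proved in Section \ref{sec:proofs} and made effective in Section \ref{sec:alg}. In Section \ref{sec:enum} we calculate some class groups. No knowledge of quandles beyond the introductory part of \cite{JPSZ2} is needed.

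\section{Terminology and main results}\label{sec:terminology}

We put $\Lambda=\Z[t,t^{-1}]$ and $s=1-t$. All modules are finitely generated $\Lambda$-modules. An ideal $\fb$ is \emph{cofinite} if $\Lambda/\fb$ is finite. The letter $\m$ always denotes a maximal ideal of $\Lambda$; these are cofinite. A homomorphism $\psi$ is \emph{onto at $\m$} if its localization $\psi_\m$ is onto. By Nakayama's lemma, this depends only on $\psi$ modulo $\m$.

\subsection{Quandles}
A \emph{quandle} is a set $Q$ with an idempotent operation $*$ whose left translations $L_x(y)=x*y$ are automorphisms. Left division counts as a basic operation. The \emph{displacement group} $\Dis(Q)$ is generated by all $L_xL_y^{-1}$, and its orbits are the \emph{orbits} of $Q$. The quandle is \emph{medial} if it satisfies $(x*y)*(u*v)=(x*u)*(y*v)$, or equivalently, if $\Dis(Q)$ is abelian.

For a module $D$ and $c_1,\dots,c_k\in D$, the \emph{semiregular extension} $\Ext(D,t,(c_1,\dots,c_k))$ of \cite{JPSZ2} is the medial quandle on $\{1,\dots,k\}\times D$ with
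\[(i,a)*(j,b)=(j,\ sa+tb+c_i-c_j).\]
For $k=1$, it is the \emph{affine} quandle $\Aff(D,t)$.

Let $Q$ be a finitely generated medial quandle and $e\in Q$. We write $D=\Dis(Q)$ additively, and we write $x+a$ for $a(x)$. All the $L_x$ induce the same automorphism of $D$ by conjugation, and we let $t$ act by this automorphism. Put $\ell(x)=L_xL_e^{-1}$. From $L_{a(x)}=aL_xa^{-1}$ and $x*y=L_xL_y^{-1}(y)$, we get
\begin{equation}\label{eq:ell}
\ell(x+a)=\ell(x)+sa,\qquad x*y=y+(\ell(x)-\ell(y)).
\end{equation}
Every orbit contains a generator of $Q$, so there are finitely many orbits. The module $D$ is generated by the values of $\ell$ on the generators. By \eqref{eq:ell}, the stabilizer of a point is annihilated by $s$, hence it is a submodule.

\subsection{Marked modules}
The following notion is a compact form of the affine meshes of \cite{JPSZ1}.

\begin{definition}
A \emph{marked module} is a module $D$ together with submodules $X_1,\dots,X_k$ and elements $d_1,\dots,d_k\in D/sD$ such that
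\[sX_i=0,\qquad X_1\cap\dots\cap X_k=0,\qquad d_1=0,\qquad D/sD=\langle d_1,\dots,d_k\rangle.\]
A \emph{morphism} $D'\to D$ of marked modules with the same $k$ is a module homomorphism that maps $X_i'$ into $X_i$ and $d_i'$ to $d_i$, for every $i$. Two marked modules are \emph{locally isomorphic} if, for every $\m$, there are morphisms in both directions which are onto at $\m$.
\end{definition}

We reserve the word \emph{homomorphism} for maps that need not respect the marks.

A \emph{numbered quandle} is a finitely generated medial quandle with its orbits listed as $Q_1,\dots,Q_k$. Isomorphisms of numbered quandles preserve the numbering. The \emph{marked module of $Q$} is $D=\Dis(Q)$, where $X_i$ is the stabilizer of any $x\in Q_i$, and $d_i=\ell(x)+sD$, with $e$ taken from $Q_1$. By \eqref{eq:ell}, the choices of $x$ and $e$ do not matter. The \emph{genus} $\Gen(Q)$ is the set of isomorphism classes of numbered quandles whose marked modules are locally isomorphic to $D$.

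\subsection{Standard modules and ray class groups}
Let $f$ run through the irreducible elements of $\Lambda$, up to units; prime numbers are included. Let $O_f$ be the normalization of $\Lambda/f$. If $f$ is a prime number $p$, then $O_f=\mathbb F_p[t,t^{-1}]$. Otherwise $O_f=O_K[\tau,\tau^{-1}]$, where $\tau$ is a root of $f$ and $O_K$ is the ring of integers of $K=\mathbb Q(\tau)$. In both cases, $O_f$ is a Dedekind domain in which $\Lambda/f$ has finite index.

We use indices $\alpha$ of two kinds, $\alpha=0$ and $\alpha=(f,n)$ with $n\geq1$, and we put
\[N_0=O_0=\Lambda,\qquad N_{(f,n)}=\Lambda/f^n,\qquad O_{(f,n)}=O_f.\]
A finite direct sum $N=\bigoplus N_\alpha^{r_\alpha}$ is called \emph{standard}. Every module $D$ has a homomorphism with finite kernel and cokernel into a unique standard module (Lemma \ref{l:standard}). We let $\A=\A(D)$ be the set of all $\alpha$ with $r_\alpha>0$, \emph{leaving out the indices $(s,n)$}.

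For a non-zero ideal $\mathfrak f$ of a domain $O$, the \emph{ray class group} $\Ray(O,\mathfrak f)$ is the group generated by the invertible ideals comaximal with $\mathfrak f$, modulo the ideals $xO$ with $0\neq x\in1+\mathfrak f$. If $\fc$ is cofinite, then $\Ray(O_\alpha,s\fc O_\alpha)$ is finite. For $\alpha\neq0$ this is classical. For $\alpha=0$, invertible ideals are principal, and the group is $(\Lambda/s\fc)^\times/\langle-1,t\rangle$. It is finite because the map $\Lambda/s\fc\to\Lambda/s=\Z$ has a finite kernel.

\subsection{Main results}

\begin{theorem}\label{thm:local}
For finitely generated medial quandles $Q$ and $Q'$, the following conditions are equivalent:
\begin{enumerate}
\item $Q$ and $Q'$ have the same finite quotients, up to isomorphism;
\item $|\Hom(Q,F)|=|\Hom(Q',F)|$ for every finite medial quandle $F$;
\item the orbits can be numbered so that the marked modules of $Q$ and $Q'$ are locally isomorphic.
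\end{enumerate}
In {\rm(3)}, the numbering of $Q$ may be prescribed.
\end{theorem}

\begin{theorem}\label{thm:class}
Let $Q$ be a numbered quandle with $k$ orbits, and $\A=\A(\Dis(Q))$. There exist a cofinite ideal $\fc$, a quotient $\Cl(Q)$ of the finite abelian group
\[\prod_{\alpha\in\A}\Ray(O_\alpha,s\fc O_\alpha),\]
and a bijection $\cl:\Gen(Q)\to\Cl(Q)$ with $\cl(Q)=1$. The group and the bijection are given explicitly in Definition \ref{def:class}. In particular, the number of finitely generated medial quandles with the same finite quotients as $Q$ is finite, and lies between $|\Cl(Q)|/k!$ and $|\Cl(Q)|$.
\end{theorem}

Every finitely generated medial quandle has a finite presentation in the variety of medial quandles (Proposition \ref{p:presentation}). Such presentations are the input in the next theorem.

\begin{theorem}\label{thm:decide}
There are algorithms which, given finitely generated medial quandles $Q$ and $Q'$,
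\begin{enumerate}
\item decide whether $Q$ and $Q'$ have the same finite quotients;
\item decide whether $Q$ and $Q'$ are isomorphic;
\item list, up to isomorphism, all finitely generated medial quandles with the same finite quotients as $Q$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:local} comes from the Artin--Rees lemma. The heart of the matter is the injectivity of $\cl$, where a global isomorphism has to be produced from an equality of ideal classes. We attach to a module finitely many projective modules, its \emph{layers}, construct isomorphisms of the layers, and lift them back.

Two limitations should be kept in mind. The classification takes finite quandles as known objects, and does not provide a list of them. The algorithms use unbounded searches, and we make no claim about their running time.

\section{The lifting lemma}\label{sec:lifting}

The dual $D^*=\Hom(D,\Lambda)$ of a module is a second syzygy, and $\Lambda$ has global dimension two, so $D^*$ is projective. Finitely generated projective $\Lambda$-modules are free \cite{Swa}. In particular, $D^{**}$ is free.

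\begin{lemma}\label{l:standard}
For every module $D$, there is a standard module $N$, unique up to isomorphism, and a homomorphism $D\to N$ with finite kernel and cokernel.
\end{lemma}

\begin{proof}
A homomorphism is a \emph{pseudo-isomorphism} if it is bijective at all primes of height at most one. Over $\Lambda$, this means that its kernel and cokernel are finite. Let $T$ be the torsion submodule of $D$. By \cite[VII, \S4.4, Theorems 4 and 5]{Bou}, there are pseudo-isomorphisms from $D$ to $T\oplus D/T$, and from $T$ to a direct sum of modules $\Lambda/f^n$. The natural map from $D/T$ to the free module $D^{**}$ is a pseudo-isomorphism as well. Uniqueness follows by localizing at the primes $f\Lambda$.
\end{proof}

Write $D[f]=\{a\in D:fa=0\}$. The \emph{layers} of $D$ are
\[P_0(D)=D^{**},\qquad
P_{(f,n)}(D)=\Bigl(O_f\otimes_\Lambda\frac{D[f]\cap f^{n-1}D}{D[f]\cap f^nD}\Bigr)\Big/\,(O_f\text{-torsion}).\]
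Each $P_\alpha$ is a $\Lambda$-linear functor with values in finitely generated projective $O_\alpha$-modules, and it commutes with localization. The definition gives $P_\alpha(N_\alpha)\simeq O_\alpha$, and $P_\alpha(N_\beta)=0$ for $\beta\neq\alpha$. Hence $P_\alpha(D)$ has rank $r_\alpha$. Moreover, if an endomorphism of $N_\m$ is written as a block matrix, then $P_\alpha$ sends it to its $\alpha$-th diagonal block, with the entries mapped into $(O_\alpha)_\m$.

A non-empty finite set $S$ of maximal ideals is \emph{admissible} for $D$ if
\begin{itemize}
\item[(S1)] for $\m\notin S$, we have $D_\m\simeq N_\m$, and $\Lambda_\m\to(O_\alpha)_\m$ is onto for all $\alpha\in\A$;
\item[(S2)] for every $(f,n)\in\A$, some member of $S$ contains $f$.
\end{itemize}
By Lemma \ref{l:standard}, every sufficiently large finite set is admissible. We always write $\fa=\bigcap_{\m\in S}\m$.

\begin{lemma}[Lifting lemma]\label{l:lift}
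Let $D'$ and $D$ have the same standard module $N$, and let $S$ be admissible for both.
\begin{enumerate}
\item There is an ideal $\fc=\fa^m$, $m\geq1$, with the following property. For every family
\[\eta_\alpha\in s\fc\cdot\Hom_{O_\alpha}(P_\alpha(D'),P_\alpha(D)),\qquad\alpha\in\A,\]
there is $\eta\in s\fa\cdot\Hom(D',D)$ such that $P_\alpha(\eta)=\eta_\alpha$ for all $\alpha\in\A$.
\item If $\varphi\in\Hom(D',D)$ and $P_\alpha(\varphi)$ is bijective for all $\alpha\in\A$, then $\varphi_\m$ is bijective whenever $\m\notin S$ and $s\notin\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\m\notin S$, we identify both $D'_\m$ and $D_\m$ with $N_\m$.

(1) Consider the homomorphism of finitely generated modules
\[P=(P_\alpha):\Hom(D',D)\to W=\prod_{\alpha\in\A}\Hom_{O_\alpha}(P_\alpha(D'),P_\alpha(D)).\]
It is onto at every $\m\notin S$: by (S1), any family of matrices over the rings $(O_\alpha)_\m$ comes from a block diagonal endomorphism of $N_\m$. So the cokernel is supported in $S$, and
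\begin{equation}\label{eq:conductor}
\fa^{m-1}W\subseteq\im P
\end{equation}
for some $m\geq1$. Now multiply by $s\fa$.

(2) As $s\notin\m$, all non-zero summands $(N_\alpha)_\m$ of $N_\m$ have $\alpha\in\A$. They have local endomorphism rings, and they are pairwise non-isomorphic, having different annihilators. Therefore the off-diagonal blocks of $\varphi_\m$ lie in the Jacobson radical of $\End(N_\m)$. The diagonal blocks are invertible, because $P_\alpha(\varphi)_\m$ is the block itself if $\alpha=0$, and its reduction modulo the nilpotent element $f$ if $\alpha=(f,n)$. Hence $\varphi_\m$ is invertible.
\end{proof}

The next lemma supplies the isomorphisms to be lifted. We write $\det$ for the top exterior power.

\begin{lemma}\label{l:approx}
Let $O=\Lambda$, or $O=O_f$ with $f\neq s$, and let $\fc$ be a cofinite ideal. Let $h:P'\to P$ be a homomorphism of projective $O$-modules of the same finite rank $r\geq1$. If $\det h$ is congruent modulo $s\fc$ to an isomorphism $\varepsilon:\det P'\to\det P$, then there is an isomorphism $\lambda:P'\to P$ with $\lambda-h\in s\fc\cdot\Hom_O(P',P)$.
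\end{lemma}

\begin{proof}
We have $P\simeq O^{r-1}\oplus\det P$, by Steinitz's theorem or by freeness, and similarly for $P'$. So there is an isomorphism $P'\to P$ with determinant $\varepsilon$, and we may assume that $P'=P$ and $\varepsilon=1$. Write $P=I_1\oplus\dots\oplus I_r$ with summands of rank one, and put $R=O/s\fc O$. If $O=O_f$, then $R$ is finite. In both cases, each $R\otimes I_j$ is free, and $h$ reduces to a matrix in $\SL_r(R)$. Elementary matrices over $R$ lift to automorphisms of $P$, since the $I_j$ are projective. It remains to see that they generate $\SL_r(R)$.

This is standard if $R$ is finite. If $O=\Lambda$, then the ideal $sR$ is finite, so $s^jR$ is generated by an idempotent for large $j$. Thus $R$ is the product of a finite ring and the ring $R/s^jR$, which is an extension of $\Z$ by a nilpotent ideal. Over the latter ring, the Euclidean algorithm reduces a matrix of determinant one to a matrix congruent to the identity modulo $s$. Its diagonal entries are units, and Gaussian elimination finishes the proof.
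\end{proof}

\section{Quandles and marked modules}\label{sec:marked}

We begin with a version of the structure and isomorphism theorems of \cite{JPSZ1}, and include the short proof.

\begin{proposition}\label{p:dictionary}
Taking the marked module is a bijection between isomorphism classes of numbered quandles and isomorphism classes of marked modules.
\end{proposition}

\begin{proof}
Let $D$ be a marked module. Choose representatives $c_i\in D$ of the $d_i$, with $c_1=0$. On the disjoint union $Q(D)$ of the modules $D/X_i$, put $\ell(i,a)=c_i+sa$, and define $*$ by \eqref{eq:ell}. This is a quotient of $\Ext(D,t,(c_1,\dots,c_k))$, hence a medial quandle. The map $L_xL_y^{-1}$ is the translation by $\ell(x)-\ell(y)$. These differences generate the group $D$, which acts faithfully since $\bigcap X_i=0$. Also $L_x(y+a)=L_x(y)+ta$. So the marked module of $Q(D)$ is $D$.

Let $a_1,\dots,a_q$ generate $D$, and consider the subquandle generated by the points $(i,0)$ and $(1,a_j)$. The translations which map it onto itself form a submodule. This submodule contains all $c_i$ and all $sa_j$, so it is $D$. Thus $Q(D)$ is finitely generated.

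Finally, let $Q$ be any numbered quandle with marked module $D$. By \eqref{eq:ell}, there are $e_i\in Q_i$ with $\ell(e_i)=c_i$. The bijection $(i,a)\mapsto e_i+a$ respects $\ell$ and the action of $D$, so it is an isomorphism $Q(D)\to Q$.
\end{proof}

\begin{proposition}\label{p:presentation}
Every finitely generated medial quandle is finitely presented in the variety of medial quandles. Its orbits, and its marked module for each numbering, can be computed from a finite presentation.
\end{proposition}

\begin{proof}
Let $B$ be the free module with basis $b_2,\dots,b_q$, let $b_1=0$, and let $E=\Ext(B,t,(b_1,\dots,b_q))$. As above, $E$ is generated by the points $(i,0)$, and it is the free medial quandle on them (cf. \cite{JPZ}). Indeed, given points $y_1,\dots,y_q$ of a medial quandle, take $e=y_1$ and define a linear map $h$ by $h(b_i)=\ell(y_i)$. Then $(i,a)\mapsto y_i+h(a)$ is a quandle homomorphism, by \eqref{eq:ell}.

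Every relation therefore has the form $(i,a)=(j,a')$. Let $M$ be the quotient of $B$ by the elements $(b_i+sa)-(b_j+sa')$, one for each relation. Let $Q$ be the quotient of $\{1,\dots,q\}\times M$ by the least $M$-invariant equivalence containing the relations. The map $(i,a)\mapsto b_i+sa\in M$ is constant on the equivalence classes, so \eqref{eq:ell} makes $Q$ a quotient quandle of $E$ in which the relations hold. If $y_1,\dots,y_q$ satisfy the relations, then $h$ factors through $M$, and the homomorphism above factors through $Q$. So $Q$ is the presented quandle.

Form a graph on $\{1,\dots,q\}$ with an edge from $i$ to $j$, labeled by $a-a'$, for each relation. The orbits of $M$ on $Q$ correspond to the components. The stabilizer belonging to a component is generated by the signed sums of labels along a basis of its cycles. The group $\Dis(Q)$ is the quotient of $M$ by the intersection of these stabilizers, and the marks are read off from the stabilizers and the $b_i$. If there are infinitely many relations, then finitely many of them already determine $M$, the components and the stabilizers, since $\Lambda$ is noetherian.
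\end{proof}

We will often use two ways of making new morphisms. A morphism remains a morphism after adding an element of $s\Hom(D',D)$. Also, $\sum u_j\psi_j$ is a morphism if the $\psi_j$ are morphisms and $\sum u_j\equiv1\pmod s$.

\begin{lemma}\label{l:morphisms}
Let $D'$ and $D$ be marked modules.
\begin{enumerate}
\item Every morphism $D'\to D$ is onto at each $\m$ containing $s$.
\item $D'$ and $D$ are locally isomorphic if and only if there are morphisms in both directions, and $D'_\m\simeq D_\m$ as modules for each $\m$ not containing $s$.
\end{enumerate}
If $D'$ and $D$ are locally isomorphic, then moreover:
\begin{enumerate}
\item[(3)] If a morphism $\psi:D'\to D$ is onto at $\m$, then $\psi_\m$ is bijective and maps $(X_i')_\m$ onto $(X_i)_\m$. In particular, a surjective morphism is an isomorphism of marked modules.
\item[(4)] For any finitely many maximal ideals, some morphism $D'\to D$ is onto at all of them.
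\end{enumerate}
\end{lemma}

\begin{proof}
(1) A morphism is onto modulo $s$, because the $d_i$ generate $D/sD$.

(3) Let $\chi:D\to D'$ be a morphism which is onto at $\m$. Then $\chi\psi$ induces surjective endomorphisms of the noetherian modules $D'_\m$ and $(D'/X_i')_\m$, and these are injective. So $\psi$ induces bijections $D'_\m\to D_\m$ and $(D'/X_i')_\m\to(D/X_i)_\m$.

(2) Necessity follows from (3). Conversely, let $\psi:D'\to D$ be a morphism. By (1), we only need to consider $\m$ with $s\notin\m$. Clearing denominators in an isomorphism $D'_\m\to D_\m$, we get a homomorphism $h:D'\to D$ which is onto at $\m$. Take $u\in\m$ with $u\equiv1\pmod s$. Then $u\psi+sh$ is a morphism which is onto at $\m$. The other direction is symmetric.

(4) Let $\psi_j$ be onto at $\m_j$. Choose $u_j$ with $\sum u_j=1$ and $u_j\in\m_i$ for $i\neq j$, and take $\sum u_j\psi_j$.
\end{proof}

By (3), locally isomorphic marked modules have the same standard module and the same admissible sets.

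\section{Classification theorems}\label{sec:proofs}

\subsection{Finite quotients}
Let $Q$ be a numbered quandle with marked module $D$, and let $\fb$ be a cofinite ideal. By \eqref{eq:ell}, the orbits of $\fb D$ form a congruence of $Q$. The quotient $Q/\fb$ is finite and has $k$ orbits. Its marked module is $D/K(\fb)$ with the images of the marks of $D$, where
\[K(\fb)=\bigcap_i(X_i+\fb D).\]
A surjection $Q\to F$ induces a surjection of modules $D\to\Dis(F)$, compatible with the actions. So it factors through $Q/\fb$ if and only if $\fb\Dis(F)=0$. The use of the Artin--Rees lemma below follows the idea of \cite{Gur2}.

\begin{proof}[Proof of Theorem \ref{thm:local}]
$(3)\Rightarrow(2)$. Let $\fb$ be a cofinite ideal annihilating the displacement modules of all subquandles of $F$. Then $\Hom(Q,F)=\Hom(Q/\fb,F)$, and the same holds for $Q'$. Take a morphism $D'\to D$ which is onto at all $\m\supseteq\fb$. By Lemma \ref{l:morphisms}(3), it induces an isomorphism $D'/\fb D'\to D/\fb D$ matching the images of the marks. So $Q'/\fb\simeq Q/\fb$ by Proposition \ref{p:dictionary}.

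$(2)\Rightarrow(1)$. Sort the homomorphisms by their images. By induction on $|F|$, the numbers of surjections $Q\to F$ and $Q'\to F$ are equal.

$(1)\Rightarrow(3)$. For every cofinite $\fb$, the quandle $Q/\fb$ is a quotient of $Q'$, hence of $Q'/\fb$, and vice versa. So $Q/\fb\simeq Q'/\fb$. Every cofinite ideal contains all but finitely many of the ideals $\fb_n=(n!,\,t^{n!}-1)$. Fix a numbering of $Q$. There is a numbering of $Q'$ for which $Q/\fb_n\simeq Q'/\fb_n$, as numbered quandles, for infinitely many $n$.

Let $\fb$ be cofinite. The Artin--Rees lemma for the embedding $D\to\bigoplus D/X_i$ gives $K(\fb^j)\subseteq\fb D$ for some $j$. Hence $K(\fb_n)\subseteq\fb D$ for large $n$, and a suitable $n$ yields a surjective homomorphism
\begin{equation}\label{eq:approx}
D'\to D'/K'(\fb_n)\simeq D/K(\fb_n)\to D/\fb D
\end{equation}
which respects the marks modulo $\fb D$.

Fix a presentation of $D'$ with generators $z_1,\dots,z_q$, generators of each $X_i'$, and representatives of the $d_i'$. A tuple $y\in D^q$ defines a morphism $z_j\mapsto y_j$ if and only if it satisfies a linear system $\Phi(y)=c$. Here $\Phi:D^q\to Y$ is a homomorphism, and $Y$ is a finite direct sum of copies of $D$, $D/X_i$ and $D/sD$. By \eqref{eq:approx}, for every cofinite $\fb$ there is a tuple $y$ which generates $D$ modulo $\fb D$ and satisfies $\Phi(y)-c\in\fb Y$. Krull's intersection theorem, applied to $Y/\im\Phi$ at each maximal ideal, shows that $c\in\im\Phi$.

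Now fix $\m$. By the Artin--Rees lemma, $\m^jY\cap\im\Phi\subseteq\Phi(\m D^q)$ for some $j\geq1$. Take $y$ as above for $\fb=\m^j$. Then $\Phi(y)-c=\Phi(y_0)$ with $y_0\in\m D^q$, and $y-y_0$ defines a morphism $D'\to D$ which is onto at $\m$. The same argument works in the opposite direction.
\end{proof}

\subsection{The class group}
Fix a numbered quandle $Q$, its marked module $D$, and an admissible set $S$. By Proposition \ref{p:dictionary}, we may regard $\Gen(Q)$ as a set of isomorphism classes of marked modules. Let $J_\alpha$ be the group generated by the invertible ideals of $O_\alpha$ comaximal with $s\fa O_\alpha$, and let $J=\prod_{\alpha\in\A}J_\alpha$.

A morphism $\psi:D''\to D'$ between members of the genus is \emph{regular} if it is onto at all $\m\in S$. By Lemma \ref{l:morphisms}, regular morphisms exist between any two members, and they are bijective at all $\m\supseteq s\fa$. Define an ideal $\delta_\alpha(\psi)$ of $O_\alpha$ by
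\[\im\bigl(\det P_\alpha(\psi)\bigr)=\delta_\alpha(\psi)\cdot\det P_\alpha(D').\]
Localizing, we see that it is comaximal with $s\fa O_\alpha$. The latter is a proper ideal, by (S2) if $\alpha\neq0$. So $\delta_\alpha(\psi)\neq0$, the map $\det P_\alpha(\psi)$ is injective, and $\delta(\psi)=(\delta_\alpha(\psi))_{\alpha\in\A}$ belongs to $J$. Clearly, $\delta(\psi\chi)=\delta(\psi)\delta(\chi)$.

\begin{definition}\label{def:class}
The \emph{class group} of $Q$ is
\[\Cl(Q)=J\,/\,\langle\delta(\gamma):\ \gamma:D\to D\text{ a regular morphism}\rangle.\]
For $D'$ in the genus, $\cl(D')$ is the class of $\delta(\psi)$, where $\psi:D'\to D$ is any regular morphism.
\end{definition}

The class does not depend on $\psi$. Indeed, if $\chi:D\to D'$ is a fixed regular morphism, then $\delta(\psi)\delta(\chi)=\delta(\psi\chi)$ is trivial in $\Cl(Q)$.

\begin{proof}[Proof of Theorem \ref{thm:class}]
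\emph{Finiteness.} Let $\fc$ be given by Lemma \ref{l:lift} for $D'=D$. Let $x_\alpha\in1+s\fc O_\alpha$, and let $\pi_\alpha$ be a projection of $P_\alpha(D)$ onto a summand of rank one. There is $\eta\in s\fa\End(D)$ with $P_\alpha(\eta)=(x_\alpha-1)\pi_\alpha$ for all $\alpha\in\A$. Then $1+\eta$ is a regular morphism, and $\delta_\alpha(1+\eta)=x_\alpha O_\alpha$. Since $\fc$ is a power of $\fa$, it follows that $\Cl(Q)$ is a quotient of $\prod\Ray(O_\alpha,s\fc O_\alpha)$.

\smallskip
\emph{Injectivity.} Let $\cl(D')=\cl(D'')$, and take regular morphisms $\psi':D'\to D$ and $\psi'':D''\to D$. Regular endomorphisms of $D$ are closed under composition, so there are two of them with $\delta(\gamma'\psi')=\delta(\gamma''\psi'')$. We may therefore assume that $\delta(\psi')=\delta(\psi'')$. The injections $\det P_\alpha(\psi')$ and $\det P_\alpha(\psi'')$ then have the same image, so there are isomorphisms
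\[\varepsilon_\alpha:\det P_\alpha(D')\to\det P_\alpha(D''),\qquad \det P_\alpha(\psi'')\circ\varepsilon_\alpha=\det P_\alpha(\psi').\]

Let $\fc'$ be given by Lemma \ref{l:lift} for the pair $D',D''$. The kernel and the cokernel of $\psi''$ vanish at all $\m\supseteq s\fc'$, so both are annihilated by some $g\in1+s\fc'$. For $x\in D'$, choose $y\in D''$ with $\psi''(y)=g\psi'(x)$, and put $\theta(x)=gy$. This defines a homomorphism $\theta:D'\to D''$ such that
\begin{equation}\label{eq:theta}
\psi''\theta=g^2\psi'.
\end{equation}
We check locally that $\theta$ is a morphism. If $s\notin\m$, then $X_i'$ and $D''/sD''$ vanish at $\m$. If $s\in\m$, then the claim follows from \eqref{eq:theta}, because $g^2\psi'$ is a morphism and $\psi''_\m$ is a bijection matching the marks. By \eqref{eq:theta} again, $\theta$ is regular and
\[\det P_\alpha(\theta)=g^{2r_\alpha}\varepsilon_\alpha\equiv\varepsilon_\alpha\pmod{s\fc'}.\]

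Lemma \ref{l:approx} gives isomorphisms $\lambda_\alpha:P_\alpha(D')\to P_\alpha(D'')$ congruent to $P_\alpha(\theta)$ modulo $s\fc'$. Lemma \ref{l:lift}(1) gives $\eta\in s\fa\Hom(D',D'')$ such that $\varphi=\theta+\eta$ satisfies $P_\alpha(\varphi)=\lambda_\alpha$ for all $\alpha\in\A$. The map $\varphi$ is a morphism, and it is onto at every $\m$:
\begin{itemize}
\item for $\m\in S$, because it agrees with $\theta$ modulo $\m$;
\item for $\m$ containing $s$, by Lemma \ref{l:morphisms}(1);
\item for all other $\m$, by Lemma \ref{l:lift}(2).
\end{itemize}
By Lemma \ref{l:morphisms}(3), $\varphi$ is an isomorphism of marked modules.

\smallskip
\emph{Surjectivity.} The image of $\cl$ contains $1$, and $\Cl(Q)$ is finite. So it suffices to show that the image is closed under multiplication by a set of generators of $J$. Let $D'$ be in the genus. For each generator $I\in J_\alpha$, we construct a submodule $D''\leq D'$.

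Let $\alpha=0$ and $I=g\Lambda$, with $g$ comaximal with $s\fa$. Choose a basis of $P_0(D')$, let $\mu:D'\to P_0(D')\to\Lambda$ be the first coordinate, and put $D''=\mu^{-1}(g\Lambda)$. If $g\notin\m$, then $D''_\m=D'_\m$. If $g\in\m$, then $\m\notin S$, and we can identify $D'_\m$ with $N_\m$ so that $\mu_\m$ is the projection onto one summand $\Lambda_\m$.

Let $\alpha=(f,n)$, and let $I$ be a maximal ideal of $O_f$ comaximal with $s\fa O_f$. It lies over some $\m\not\supseteq s\fa$. By (S1), $\Lambda_\m/f=(O_f)_\m$ is a discrete valuation ring; let $g\in\m$ map to a uniformizer. Identify $D'_\m$ with $N_\m$, and multiply one summand $\Lambda_\m/f^n$ by $g$. The result is a submodule of finite index in $D'_\m$. Let $D''$ be its preimage in $D'$. Then $D'/D''$ is finite and supported at $\m$.

In both cases, $g$ is not a zero divisor on $N_\alpha$. So each localization of the inclusion $\iota:D''\to D'$ is either bijective, or isomorphic to the endomorphism of $N_\m$ that multiplies one summand $(N_\alpha)_\m$ by $g$ and fixes the others. In particular, $D''_\m\simeq D'_\m$ for all $\m$. Moreover, $D'/D''$ is annihilated by some $u\in1+s\fa$. Hence $X_i'=uX_i'\subseteq D''$, and $\iota$ induces an isomorphism $D''/sD''\to D'/sD'$, whose inverse is induced by $u$. We mark $D''$ by the $X_i'$ and by the preimages of the $d_i'$. Then $\iota$ and the multiplication $u:D'\to D''$ are morphisms, so $D''$ is in the genus by Lemma \ref{l:morphisms}(2). The morphism $\iota$ is regular. Its local form shows that $\delta_\alpha(\iota)=I$, and $\delta_\beta(\iota)=O_\beta$ for $\beta\neq\alpha$. Thus $\cl(D'')$ is the product of $\cl(D')$ and the class of $I$.

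\smallskip
The last assertion follows from Theorem \ref{thm:local}, since a quandle with $k$ orbits has $k!$ numberings.
\end{proof}

If $S$ is enlarged, the natural homomorphism between the two class groups commutes with the bijections $\cl$. So the group structure on $\Gen(Q)$ does not depend on $S$.

\begin{corollary}\label{cor:affine}
Let $Q$ and $Q'$ be finitely generated medial quandles with the same finite quotients. If $Q$ is affine, or quasi-affine, then so is $Q'$.
\end{corollary}

\begin{proof}
By \cite[Theorems 2.2 and 2.3]{JPSZ2}, a medial quandle is quasi-affine if and only if all $X_i$ vanish. It is affine if and only if, in addition, all elements of $D/sD$ occur equally often among the $d_i$. Both conditions are preserved by local isomorphism, since morphisms in the two directions induce mutually inverse maps modulo $s$.
\end{proof}

\begin{remark}
Finiteness depends on having a single variable. The ring $\Z[x,y]/(y^2-x^3)$ has an infinite Picard group, and its invertible modules give infinitely many $\Z[x,y]$-modules with the same finite quotients.
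\end{remark}

\section{Algorithms}\label{sec:alg}

We rely on two groups of standard procedures.
\begin{itemize}
\item[(A1)] Finite linear systems over $\Lambda$ can be solved, and their solution modules can be computed \cite{BCM}. Hence, for modules given by presentations, we can decide membership in submodules, compute kernels, intersections, tensor products and $\Hom$, and list the elements of $M/\fb M$ for cofinite $\fb$.
\item[(A2)] We can compute with ideals and modules over $O_f$, and find its ray class groups and the class of a given ideal. For $\mathbb F_p[t,t^{-1}]$ this is elementary. In the number field case, $O_f$ is obtained from $O_K$ by inverting finitely many prime ideals; see \cite[Chapters 1 and 4, Section 7.4]{Coh}.
\end{itemize}
Clearing denominators identifies $O_f$ with an ideal of $\Lambda/f$, so we can also present $O_f$ as a $\Lambda$-module. Therefore the layers, the maps $P_\alpha(\psi)$ and the ideals $\delta_\alpha(\psi)$ are computable.

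\begin{algorithm}\label{alg:class}\ \\[2pt]
\begin{tabular}{ll}
{\bf In:} & marked modules $D,D'$ of numbered quandles $Q,Q'$ with $k$ orbits\\
{\bf Out:} & $\Cl(Q)$ and $\cl(Q')$ if $Q'$ is in the genus of $Q$; false otherwise
\end{tabular}\\[4pt]
\begin{tabular}{ll}
1. & find the standard modules $N,N'$ and a set $S$ admissible for $D$ and $D'$\\
2. & {\bf if} $N\not\simeq N'$ {\bf then return} false\\
3. & {\bf for each} $\m\in S$ {\bf do}\\
4. & \quad{\bf if} no morphism $D'\to D$ is onto at $\m$ {\bf then return} false\\
5. & \quad{\bf if} no morphism $D\to D'$ is onto at $\m$ {\bf then return} false\\
6. & find $\fc$ as in Lemma \ref{l:lift} for the pair $D,D$\\
7. & $G:=\prod_{\alpha\in\A}\Ray(O_\alpha,s\fc O_\alpha)$\\
8. & $G_0:=$ the subgroup of $G$ generated by all $\delta(\gamma)$, $\gamma:D\to D$ regular\\
9. & find a regular morphism $\psi:D'\to D$\\
10. & {\bf return} $G/G_0$ and the class of $\delta(\psi)$
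\end{tabular}
\end{algorithm}

\begin{proposition}
Every step of Algorithm \ref{alg:class} is effective, and the output is correct.
\end{proposition}

\begin{proof}
On line 1, search for a standard module $N$, a homomorphism $D\to N$ and an integer $j\geq1$ such that $(j,t^j-1)$ annihilates the kernel and the cokernel. The search ends by Lemma \ref{l:standard}. Put into $S$ the supports of these two finite modules. For each $(f,n)\in\A$, add the support of the finite module $O_f/(\Lambda/f)$ and one maximal ideal containing $f$. Do the same for $D'$, and add one more maximal ideal so that $S\neq\emptyset$.

The morphisms $D'\to D$ are the solutions of a linear system. If there are any, they form a coset of the computable module
\[H(D',D)=\{\eta\in\Hom(D',D):\ \eta(D')\subseteq sD,\ \eta(X_i')\subseteq X_i\text{ for all }i\}.\]
Whether a morphism is onto at $\m$ depends only on its class modulo $\m H(D',D)$. So lines 4 and 5 are finite searches. The tests on lines 2--5 are necessary for local isomorphism. They are also sufficient, by (S1) and Lemma \ref{l:morphisms}(2), because surjections in both directions give $D'_\m\simeq D_\m$ for $\m\in S$. Line 9 then follows the proof of Lemma \ref{l:morphisms}(4). On line 6, we search for $m$ satisfying \eqref{eq:conductor}. Lines 7 and 10 are covered by (A2).

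It remains to discuss line 8. The morphisms $D\to D$ form the set $1+H$, where $H=H(D,D)$. Put
\[\fb=\fc\cdot\prod_{(f,n)\in\A}(s\Lambda+f\Lambda).\]
This ideal is cofinite, since $f(1)\neq0$ for $f\neq s$. We claim that $P_\alpha(\fb H)\subseteq s\fc\End(P_\alpha(D))$ for every $\alpha\in\A$. For $\alpha=(f,n)$, this holds because $\fb O_f\subseteq s\fc O_f$. For $\alpha=0$, let $\eta\in H$. Then $\mu\eta$ is divisible by $s$ for every $\mu\in D^*$. As $D^*$ is free, $\eta^*$ is divisible by $s$, and so is $P_0(\eta)=\eta^{**}$. This proves the claim. Consequently, both the regularity of $1+\eta$ and the class of $\delta(1+\eta)$ in $G$ depend only on $\eta$ modulo $\fb H$. We obtain $G_0$ by running through the finite module $H/\fb H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decide}]
Compute the orbits and the marked modules by Proposition \ref{p:presentation}. If the numbers of orbits differ, the answer in (1) and (2) is negative. Otherwise, fix a numbering of $Q$, and run Algorithm \ref{alg:class} for every numbering of $Q'$. By Theorem \ref{thm:local}, the quandles have the same finite quotients if and only if some run returns a class. By Theorem \ref{thm:class}, they are isomorphic if and only if some run returns the trivial class.

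For (3), compute $\Cl(Q)$ and keep the set $S$ fixed; it is admissible for the whole genus. Go through all finite presentations and all numberings, and compute the classes of those in the genus, until every element of $\Cl(Q)$ has appeared. This happens because $\cl$ is onto. Finally, remove repetitions using (2).
\end{proof}

\begin{corollary}\label{cor:links}
It is decidable from diagrams whether two oriented links have isomorphic abelian quandles, and whether two knots have isomorphic Alexander modules. The numbers of colorings of a link by finite medial quandles determine its abelian quandle up to finitely many possibilities.
\end{corollary}

\begin{proof}
The arcs and crossings of a diagram give a presentation of the abelian quandle $Q$ in the variety of medial quandles. The colorings by a medial quandle $F$ are the homomorphisms $Q\to F$. For a knot, $Q$ has one orbit and $\Dis(Q)$ is the Alexander module \cite{Joy}, so the marks are trivial. Now apply Proposition \ref{p:dictionary} and Theorems \ref{thm:local}--\ref{thm:decide}.
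\end{proof}

\section{Enumeration}\label{sec:enum}

We now count the quandles with given finite quotients in some special cases. First come three families for which the finite quotients are a complete invariant.

\begin{proposition}
Let $Q$ be a finitely generated medial quandle satisfying one of the following conditions:
\begin{enumerate}
\item $s$ acts nilpotently on $\Dis(Q)$;
\item $Q$ is a free medial quandle;
\item $Q$ is involutory, that is, $L_x^2=1$ for all $x$.
\end{enumerate}
Then $\Cl(Q)=1$. Hence every finitely generated medial quandle with the same finite quotients is isomorphic to $Q$.
\end{proposition}

\begin{proof}
If $\A$ is empty, as it is in case (1), then $J=1$. Otherwise, $\A$ has a single element $\alpha$. In case (2), $D$ is free and $O_\alpha=\Lambda$. In case (3), $t$ acts as $-1$, so $D$ is a finitely generated abelian group and $O_\alpha=\Lambda/(1+t)=\Z$. In both cases, $O_\alpha$ is a direct summand of $D$, and every invertible ideal comaximal with $s\fa O_\alpha$ has a generator $x\equiv1\pmod s$. Multiplying this summand by $x$ and fixing a complement, we get a regular morphism $\gamma$ with $\delta(\gamma)=xO_\alpha$.
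\end{proof}

In the next case, the class group is a full ray class group.

\begin{proposition}\label{p:cyclic}
Let $Q$ be a numbered quandle with $\Dis(Q)\simeq O=\Lambda/f$, where $f\neq s$ is irreducible and $O$ is integrally closed. Then $\Cl(Q)\simeq\Ray(O,sO)$. If $Q$ has one orbit, this is the ideal class group of $O$.
\end{proposition}

\begin{proof}
The only layer is $O$. Since the $d_i$ generate $O/sO$, the morphisms $O\to O$ are the multiplications by elements $x\in1+sO$. Such a morphism is regular if and only if $x$ is comaximal with $\fa O$, and then its image under $\delta$ is $xO$. So Definition \ref{def:class} is the usual description of $\Ray(O,sO)$ by ideals avoiding a finite set of primes. With one orbit, we have $sO=O$.
\end{proof}

\begin{example}
Let $f$ be the $46$th cyclotomic polynomial. Then $f(1)=1$, and $O=\Lambda/f$ is the ring of integers of the $23$rd cyclotomic field, which has class number three. Exactly three finitely generated medial quandles have the same finite quotients as $\Aff(O,t)$. They are the quandles $\Aff(I,t)$, where $I$ runs through representatives of the ideal classes. This is the phenomenon behind the invariant of \cite{FS}.
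\end{example}

With several orbits, the genus can be large even if the displacement module is determined by its finite quotients.

\begin{example}\label{ex:11}
Let $p\geq5$ be a prime and $O=\Lambda/(t-p)=\Z[1/p]$, so that $O/sO=\Z/(p-1)$. For an integer $d$ coprime to $p-1$, consider the quasi-affine quandle
\[Q_d=\Ext(\Z[1/p],\,p,\,(0,d)).\]
It has two orbits and the displacement module $O$. Multiplication by a suitable integer is a morphism between the marked modules of any two $Q_d$. By Lemma \ref{l:morphisms}(2), they all lie in one genus. The units $\pm p^j$ of $O$ are congruent to $\pm1$ modulo $p-1$, so Proposition \ref{p:cyclic} gives
\[\Cl(Q_1)\simeq(\Z/(p-1))^\times/\{\pm1\}.\]
Exchanging the orbits replaces $d$ by $-d$. By Proposition \ref{p:dictionary}, $Q_d\simeq Q_{d'}$ if and only if $d\equiv\pm d'\pmod{p-1}$. Thus exactly $\phi(p-1)/2$ finitely generated medial quandles share the finite quotients of $Q_1$, where $\phi$ is Euler's function, and this number is unbounded. For $p=11$ there are two of them, $Q_1$ and $Q_3$.
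\end{example}

\end{document}
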